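\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\codim}{\operatorname{codim}}

\title{Tadpole cancellation in arbitrary Sen limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Configurations of smooth branes which cancel the D3 tadpole have been
classified numerically for a few families of elliptic fibrations. We
remove the restriction on the family and solve the geometric problem.
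In every Sen limit with a smooth orientifold plane, the two sides of
the Chern class tadpole relation differ, to leading order, by an
effective cycle of codimension two. Over a Fano base of dimension at
least three, a configuration of smooth branes comes from a limit
satisfying the relation if and only if it consists of the orientifold
and brane-image-brane pairs. Exactly five partitions of $12$ occur.
The numerical solution of Cacciatori, Cattaneo and van Geemen is not
among them.
\end{abstract}

\maketitle

\section*{Introduction}

F-theory encodes a type IIB vacuum with varying string coupling in an
elliptic fibration $\phi:Y\rightarrow B$ \cite{Va}. Contact with
perturbation theory is made through a Sen limit \cite{S1,S2}, a
degeneration in which the $j$-invariant of the general fiber tends to
infinity. The limit leaves a double cover $\rho:X\rightarrow B$,
branched along an orientifold plane $O$, and a divisor
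$\Gamma=\sum m_iD_i$ on $X$ which records the orientifold and the D7
branes. The D3 charge can be computed on either side. For smooth
branes without fluxes the two answers agree if
$2\chi(Y)=\sum m_i\chi(D_i)$. Aluffi and Esole \cite{AE1,AE2} found
that in good cases this is the degree zero part of an identity in the
homology of $B$,
\begin{equation}\label{tad}
2\phi_*c(Y)\,=\,\sum_i m_i\,\rho_*c(D_i),
\end{equation}
which we call the tadpole relation.

The relation has been studied one family at a time. If the $D_i$ are
smooth and their classes are integer multiples of the class of $O$,
these integers form a partition of $12$, and one can test which
partitions fit a given formula for $\phi_*c(Y)$. This was done for
the $E_6$, $E_7$, $E_8$ families in \cite{AE2} and for the $D_5$
family in \cite{EFY}. Cacciatori, Cattaneo and van Geemen \cite{CCG}
did it for cubics in the bundles
$\PP(\cO\oplus\cL^{d_1}\oplus\cL^{d_2})$. They found one new solution,
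$(2,2,2,2,2,2)$, and gave reasons to doubt that a limit realizes it.
Esole, Kang and Yau \cite{EKY} later found a limit of that family
with a singular brane, and Fullwood and Wang \cite{FW} obtained
further relations from singular Weierstrass models. Clingher, Donagi
and Wijnholt \cite{CDW} turned Sen's limit into a stable
degeneration. Following a remark in \cite{AE1}, Fullwood \cite{Fu}
derived the known identities from Verdier specialization, by resolving
each family explicitly.

In this paper nothing is assumed about the equations of $Y$. We
measure the failure of (\ref{tad}) by a constructible function
$\delta$ on $B$ and show that it has a sign. For arbitrary branes,
singular or non-reduced, $\delta$ is non-negative in codimension two
(Theorem \ref{ineq}). For elliptic threefolds this says that
$$
2\chi(Y)\,\leq\,\sum_i m_i\,\chi(\tilde D_i)
$$
in every Sen limit, where $\tilde D_i$ is the normalization of $D_i$.
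For smooth branes we determine the sign in all codimensions (Theorem
\ref{micro}), and it follows that (\ref{tad}) can only hold if
$\delta$ vanishes identically. The use of specialization is taken from
\cite{AE1,Fu}. What we add is that $\delta$ is controlled by the
composition factors of one perverse sheaf, so that no resolution of
the family is needed.

The inequality is strict when a smooth brane of odd multiplicity is
its own image and crosses $O$. Together with an explicit construction
this gives our main result, Theorem \ref{main}. Over a Fano base of
dimension at least three, a divisor $\Gamma$ of the right class with
smooth components comes from a Sen limit satisfying (\ref{tad}) if and
only if
$$
\Gamma\,=\,4O+E+\sigma E,
$$
where $\sigma$ is the covering involution and $E$ is effective. In
particular, among all smooth flat elliptic fibrations, exactly five of
the $77$ partitions of $12$ occur. The partition $(2,2,2,2,2,2)$ is
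not the brane content of any limit.

Section \ref{wcl} fixes the definitions and section \ref{fam} gives
the construction. The inequalities are proved in section \ref{chern}
and the classification in section \ref{canc}.

\section{Weak coupling limits}\label{wcl}

Varieties are complex and algebraic. Homology and sheaves have rational
coefficients unless stated otherwise.

\subsection{The orientifold}
Let $B$ be a smooth connected projective variety of dimension
$n\geq2$, and let $\cL$ be a line bundle on $B$ with class $L$. Fix
$h\in H^0(B,\cL^{2})$ whose zero divisor $O$ is smooth and non-empty.
The equation $\xi^2=h$ defines a smooth double cover
$\rho:X\rightarrow B$ with involution $\sigma$. We also write $O$ for
the divisor $\xi=0$ in $X$. On $B-O$ one has
$\rho_*\QQ=\QQ\oplus\epsilon$, where $\epsilon$ is the local system of
rank one defined by $\sqrt h$.

\subsection{Definition}\label{def}
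Let $T$ be a smooth curve with a local parameter $C$ at a point $0$,
and put $T^*=T-\{0\}$. We shrink $T$ whenever convenient. A
\emph{weak coupling limit} is a projective morphism
$\Phi:\cY\rightarrow B\times T$, together with sections $f,g$ of
$\cL^4,\cL^6$ on $B\times T$, such that:
\begin{itemize}
\item[(a)] at $C=0$ one has $f=-3h^2$ and $g=-2h^3$, but
$\Delta:=4f^3+27g^2$ is not identically zero;
\item[(b)] over $B\times T^*$ the map $\Phi$ is flat with connected
fibers, and its generic fiber is a curve of genus one with Jacobian
$y^2=x^3+fx+g$;
\item[(c)] $\cY$ is smooth over $T^*$, and for $C\neq0$ the fibration
$\phi:Y_C\rightarrow B$ has $\omega_{Y_C}\cong\phi^*(\omega_B\otimes\cL)$.
\end{itemize}
The Calabi-Yau case is $\cL=\omega_B^{-1}$. We do not require a
section. Crepant resolutions of singular Weierstrass models are
allowed, and no condition is imposed on $Y_0$.

The limiting discriminant $\Delta_0\in H^0(B,\cL^{12})$ is the first
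non-zero coefficient of $\Delta$ as a series in $C$. For a prime
divisor $Z\subset B$, let $k_Z\geq0$ be its multiplicity in $\Delta_0$.
The \emph{brane divisor} is
$$
\Gamma\,:=\,\rho^*(\Delta_0=0)\,=\,\sum m_iD_i,
$$
with distinct prime divisors $D_i\subset X$. It includes the
contribution of the orientifold.

\subsection{The singular fibers}\label{kod}
The section $-3h^2$ has multiplicity at most two at every point of
$B$, and after shrinking $T$ the same holds for $f$ on each
$B\times\{C\}$. Take a general $C$ and a general complete intersection
curve $B_1\subset B$. The Weierstrass equation is then minimal over
$B_1$. By (c) and adjunction, $S=\phi^{-1}(B_1)$ is a smooth surface
with $\omega_S=\phi^*(\omega_{B_1}\otimes\cL)$. So $S$ is relatively
minimal, and $\chi(\cO_S)$ is the same as for its Jacobian, namely
$\deg\cL_{|B_1}$. The canonical bundle formula \cite[V.12]{BHPV} now
shows that $S$ has no multiple fibers.

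Hence there is a closed subset $\Sigma\subset B\times T^*$ of
codimension at least two, outside of which the fibers of $\Phi$ are
those which Kodaira's table assigns to $(f,g)$. In particular, the
Euler characteristic of the general fiber over a component of
$\Delta=0$ is the multiplicity of that component. The closure of
$\Sigma$ meets $B\times\{0\}$ in codimension at least two in $B$.

\subsection{The defect}\label{defect}
For $b\in B$ let $e(b)$ be the Euler characteristic of the part of
$Y_C$ lying over a small ball around $b$, where $C\neq0$ is much
smaller than the radius. The constructible function $e$ is the Verdier
specialization of $(b,C)\mapsto\chi(\Phi^{-1}(b,C))$. Specialization
commutes with proper push-forward, and on sheaves it corresponds to the
nearby cycle functor $\Psi$ (see \cite{V,Di}). If $c_*$ is
MacPherson's Chern class transformation \cite{M}, Verdier's theorem
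\cite{V} gives
$$
c_*(e)\,=\,\phi_*c(Y_C)\qquad\mbox{in }H_*(B).
$$
At general points of divisors, the specialization of the characteristic
function of a hypersurface agrees with its specialization as a cycle.
So section \ref{kod} shows that $e$ vanishes at the general point of
$B$ and that
\begin{equation}\label{gen}
e\,=\,k_Z\quad\mbox{at the general point of every prime divisor }Z.
\end{equation}

On the type IIB side, let $\tilde D_i$ be the normalization of $D_i$.
We put
$$
\beta(b)\,:=\,\sum_i m_i\cdot\#\{\mbox{points of }\tilde D_i\mbox{ over }b\},
\qquad \delta\,:=\,\beta-2e,
$$
and we call $\delta$ the \emph{defect}. If the $D_i$ are smooth, then
$$
c_*(\delta)\,=\,\sum m_i\,\rho_*c(D_i)\,-\,2\phi_*c(Y_C),
$$
so the tadpole relation says that $c_*(\delta)=0$.

\section{A family with prescribed branes}\label{fam}

We begin with the existence half of the classification. The family is a
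resolution of a quartic which has the shape of the Seiberg-Witten curve
of $SU(2)$ with flavors \cite{SW,HO}; the link between these curves and
orientifolds is due to Sen \cite{S1}. For $r=1$ it is essentially the
$E_7$ limit of \cite{AE2}. The resolution is the usual chain of
rational curves over an $A_r$ singularity, and the central fiber has
two components glued along $X$, as in \cite{CDW}.

\subsection{Theorem}\label{exist}
{\it Let $E_1,\ldots,E_r$ be smooth non-zero divisors on $X$, with
$E_i\in|\rho^*\cM_i|$ for line bundles $\cM_i$ on $B$ such that
$\cM_1\otimes\cdots\otimes\cM_r\cong\cL^4$. Then there is a weak
coupling limit with
$$
\Gamma\,=\,4O+\sum_{i=1}^r(E_i+\sigma E_i),\qquad\delta=0,
$$
and each $Y_C$ with $C\neq0$ has a section.}

\smallskip
The $E_i$ may coincide, be tangent to each other, or be equal to $O$.
The proof occupies the rest of this section.

\subsection{Equations}
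Let $P=\PP(\cL\oplus\cO_B)$ and $\cH=\cO_P(1)\otimes\cL$. The fiber
coordinates $x,z$ are sections of $\cH$ and $\cH\otimes\cL^{-1}$, and
$\omega_P=\omega_B\otimes\cL\otimes\cH^{-2}$. We identify $X$ with the
zero divisor of $q:=x^2-hz^2$. On $X$ we have $z\neq0$ and $\xi=x/z$.

As $\rho_*\cO_X=\cO_B\oplus\cL^{-1}$, the divisor $E_i$ has an equation
$\eta_i+\psi_i\xi$ with $\eta_i\in H^0(\cM_i)$ and
$\psi_i\in H^0(\cM_i\otimes\cL^{-1})$. Put $p_i=\eta_iz+\psi_ix$ if
$\psi_i\neq0$, and $p_i=\eta_i$ otherwise. Suppose that the first case
occurs $d$ times. Multiplying these $\psi_i$ and the remaining $\eta_i$
gives a non-zero section of $\cL^{4-d}$. Since $\cL^2=\cO_B(O)$ has
positive degree with respect to an ample class, $d\leq4$. We replace
$p_1$ by $z^{4-d}p_1$.

Now each $p_i$ is a section of a line bundle $\cN_i$ on $P$ which cuts
out $E_i$ on $X$. The product $p:=p_1\cdots p_r$ is a section of
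$\cH^4$, that is, a quartic form in $x,z$. Put $p_0:=C\in\CC$ and
$\cN_0:=\cO_P$.

Over $P\times\CC$ we take two coordinates $u,v$ with values in $\cH^2$,
and $r$ bundles of projective lines with coordinates $(s_k:t_k)$, where
$s_k/t_k$ has values in
$\cH^2\otimes(\cN_0\otimes\cdots\otimes\cN_{k-1})^{-1}$. With the
conventions $(s_0:t_0)=(u:1)$ and $(s_{r+1}:t_{r+1})=(1:v)$, we define
$$
\cY:\qquad u+v\,=\,q,\qquad s_kt_{k+1}\,=\,p_k\,s_{k+1}t_k\quad(0\leq k\leq r).
$$

If $t_j=0$ with $j\leq r$, then $t_{j+1}=0$. Call the largest $k\leq r$
with $t_k\neq0$ the \emph{index} of a point. A point of index $k$ lies
in the chart where $t_i\neq0$ for $i\leq k$ and $s_i\neq0$ for $i>k$.
In this chart all variables can be eliminated except $u_k:=s_k/t_k$ and
$v_k:=t_{k+1}/s_{k+1}$. One finds $u=u_kp_0\cdots p_{k-1}$ and
$v=v_kp_{k+1}\cdots p_r$, and the remaining equations are
\begin{equation}\label{chart}
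u_kv_k\,=\,p_k,\qquad u_kp_0\cdots p_{k-1}+v_kp_{k+1}\cdots p_r\,=\,q.
\end{equation}
For $k<r$ the points of index $k$ are those with $v_k=0$, while every
point of the last chart has index $r$. In all charts $uv=Cp$. So $u,v$
are the roots of a monic quadratic polynomial, and $\cY$ is projective
over $B\times\CC$.

\subsection{Smooth fibrations}\label{smooth}
Consider a point of $\cY$ with $C=0$. If its index is $0$, then
$v_0=0$. In that chart $u_0=q-v_0p$ and
$$
C\,=\,v_0(q-v_0p),
$$
so $v_0$ and local coordinates on $P$ are coordinates on $\cY$. If
$q\neq0$, the map $C$ is smooth at the point. If $q=0$, then $dq\neq0$
and $C$ is the product of two coordinates.

If the index is $k\geq1$, the central fiber has the equations
$u_kv_k=p_k$ and $q=v_kp_{k+1}\cdots p_r$. When $v_k=0$ we have
$p_k=q=0$. The differentials of the two equations in the directions of
$P$ are then $dp_k$ and $dq$, which are independent because $E_k$ is
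smooth. When $v_k\neq0$ we have $k=r$, and the equations can be solved
for $u_r$ and $v_r$. In both cases $C$ is smooth at the point.

Thus $\cY$ is smooth along $Y_0$, and $Y_0$ is a reduced divisor with
normal crossings whose double locus is a copy of $X$. By properness,
$\cY$ is smooth over $T^*$ for some Zariski neighbourhood $T$ of $0$,
with fibers of pure dimension $n+1$.

\subsection{Calabi-Yau fibrations}
Let $C\neq0$. Over a given point of $P$, the points of index $k<r$
satisfy $v_k=p_k=0$ and $u_kp_0\cdots p_{k-1}=q$, so $k\geq1$. Those of
index $r$ satisfy $u_r(q-u_rp_0\cdots p_{r-1})=p_r$. In either case
this is one equation for $u_k$, and it is non-trivial unless
$q=p_k=0$. Hence $Y_C\rightarrow P$ has fibers of dimension at most
one, and finite fibers outside the $E_k$. As $X$ is finite over $B$,
the fibers of $\Phi$ over $B\times T^*$ are curves, so $\Phi$ is flat
there.

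It also follows that the locus $p=0$ in $Y_C$ has dimension at most
$n$, so its complement is dense. With $y=u-v$, this complement is an
open part of the double cover
\begin{equation}\label{quartic}
y^2\,=\,(x^2-hz^2)^2-4C\,p(x,z)
\end{equation}
of $P$. By section \ref{disc} the generic fiber of (\ref{quartic}) is a
smooth curve of genus one. In particular $\Phi$ has connected fibers.

The Jacobian determinant of the equations (\ref{chart}) with respect to
$(u_k,v_k)$ is $\pm(u-v)=\pm y$. So, if $\Omega$ is a local generator
of $\omega_P$, the residue form $\Omega/y$ generates $\omega_{Y_C}$ in
every chart. Therefore $\omega_{Y_C}$ is the pull-back of
$\omega_P\otimes\cH^2=\omega_B\otimes\cL$.

Along $(x:z)=(1:0)$ we have $q=1$, and $p$ is a constant $\lambda$.
Choose constants $u\neq0$ and $v$ with $u+v=1$ and $uv=C\lambda$. Then
$(s_k:t_k)=(u:p_0\cdots p_{k-1})$ defines a section of $Y_C$.

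\subsection{The limiting discriminant}\label{disc}
Let $I,J$ be the classical invariants of the quartic form in
(\ref{quartic}). The Jacobian is $y^2=x^3-27Ix-27J$ \cite{W}, which we
rescale to have $f=-3I/16$ and $g=J/64$. At $C=0$ one has $I=16h^2$ and
$J=-128h^3$, hence $f=-3h^2$ and $g=-2h^3$.

Up to a non-zero constant, $\Delta$ is the discriminant of the quartic.
For $h\neq0$ and small $C$, the quartic has two roots near each of
$\pm\xi$. The square of their difference is $4Cp(\pm\xi,1)/h+O(C^2)$.
Its discriminant is therefore
$$
2^{12}C^2h^2\,p(\xi,1)\,p(-\xi,1)+O(C^3).
$$
So we have a weak coupling limit, with the brane divisor claimed in
Theorem \ref{exist}.

\subsection{The tadpole relation}
The specialization of $\one_\cY$ is $1$ at smooth points of $Y_0$ and
$0$ on the double locus. We push it forward to $P$, using the three
cases of section \ref{smooth}.

The points of index $0$ form a copy of $P$ and contribute $\one_{P-X}$.
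For each $k\geq1$, the points of index $k$ with $v_k=0$ form a bundle
of affine lines over $E_k$ and contribute $\one_{E_k}$. The points of
index $r$ with $v_r\neq0$ map bijectively to $P-X$.

The fibers of $P-X$ over $B$ have Euler characteristic $1$ over $O$ and
$0$ elsewhere. Hence
$$
e\,=\,2\cdot\one_O+\sum_{k=1}^r\rho_*\one_{E_k}\,=\,\beta/2.
$$
This completes the proof of Theorem \ref{exist}. \qed

\section{Chern classes in an arbitrary limit}\label{chern}

Let $Z\not\subset O$ be a component of $\Delta_0=0$, and let
$W\subset B$ be irreducible of codimension two. The \emph{branches} of
$Z$ along $W$ are the points of the normalization $\tilde Z$ over a
general point of $W$. At such a point, $\tilde Z$ and the reduced
preimage of $W$ are smooth. We call the branch \emph{odd} if $h$
vanishes to odd order along this preimage, and \emph{even} otherwise.
Let $o(W)$ be the total number of odd branches along $W$ of those $Z$
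for which $k_Z$ is odd.

\subsection{Theorem}\label{ineq}
{\it The following hold in every weak coupling limit.
\begin{itemize}
\item[(i)] Each component of $O$ has multiplicity at least $4$ in
$\Gamma$.
\item[(ii)] The defect $\delta$ vanishes outside a subset of
codimension two. At the general point of any irreducible $W$ of
codimension two, $\delta\geq o(W)$.
\end{itemize}
Thus $c_*(\delta)$ is the class of an effective cycle of codimension
two, which contains $\sum o(W)\,W$, plus terms of lower dimension. If
$n=2$, then}
$$
2\chi(Y_C)\,\leq\,\sum_i m_i\,\chi(\tilde D_i)\,-\,\sum_{b\in O}o(b).
$$

Part (i) makes rigorous the divisibility argument sketched in
\cite{CCG}. The last two assertions follow from (ii) and section
\ref{defect}. We prove (i) and (ii) in sections \ref{perv} to
\ref{verif}.

\subsection{A perverse sheaf}\label{perv}
Let $K=R\Phi_*\QQ$ on $B\times T^*$. The total space is smooth of
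dimension $n+2$ and $\Phi$ is projective. By the decomposition theorem
\cite{BBD}, $K[n+2]$ is a direct sum of shifted intersection complexes
$\IC(S,M)[-i]$. At the general point of $S$, such a summand contributes
to the cohomology of the fiber in degree $\codim S+1+i$. This degree is
at most $2$. So a summand with $i\geq1$ has $i=1$ and full support, and
its local system is $R^2\Phi_*\QQ=\QQ$. Verdier duality gives the
summands with $i\leq-1$. Hence
$$
K\,\cong\,\QQ\,\oplus\,\cK[-1]\,\oplus\,\QQ[-2],\qquad
\cK[n+1]\ \mbox{perverse},
$$
and generically $\cK$ is the local system $R^1\Phi_*\QQ$.

The functor $\Psi[-1]$ preserves perversity \cite[\S5.2]{Di}, so
$$
F\,:=\,(\Psi\cK)[n]
$$
is a perverse sheaf on $B$. Writing $\chi(\cdot)$ for the Euler
characteristic of stalks, we get
\begin{equation}\label{eF}
e\,=\,\chi(\Psi K)\,=\,2-(-1)^n\chi(F).
\end{equation}

\subsection{Away from the orientifold}\label{away}
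At $C=0$ the cubic $x^3+fx+g$ is $(x+h)^2(x-2h)$. Let
$\cU\subset(B-O)\times T$ be the set where it has two roots with
$|x+h|<|h|/2$ and one root with $|x-2h|<|h|/2$. This is a neighbourhood
of $(B-O)\times\{0\}$ in the classical topology.

Over $\cU$, the circle $|x+h|=|h|$ lifts to two loops on the
Weierstrass curve. On a smooth fiber they have opposite non-zero
classes $\pm A$. Choosing a lift amounts to choosing a square root of
the third linear factor of the cubic on the disc $|x+h|\leq|h|$, hence
to choosing $\sqrt{-3h}$. So $A$ spans a local system isomorphic to the
pull-back of $\epsilon$. A curve of genus one has the same first
homology as its Jacobian, and the monodromy has determinant one. Thus,
over the smooth locus in $\cU$, the local system $R^1\Phi_*\QQ$ is an
extension of $\epsilon$ by $\epsilon$.

The singular fibers over $\cU-\Sigma$, with $C\neq0$, are of type
$I_m$, and their vanishing cycle is $\pm A$. The $H^1$ of such a fiber
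is the line of monodromy invariants, so it is $\epsilon$. It is also
the $H^1$ of the dual graph, which is an $m$-gon. An orientation of the
$m$-gon orients each edge, so the cochain complex of the graph gives an
exact sequence
$$
0\longrightarrow\QQ\longrightarrow\QQ^{\{\rm components\}}
\longrightarrow\epsilon\otimes\QQ^{\{\rm nodes\}}\longrightarrow\epsilon\longrightarrow0 .
$$
Its second term is the $H^2$ of the fiber.

Let $\pi:N\rightarrow(B\times T^*)-\Sigma$ be the variety of nodes of
the multiplicative fibers. After enlarging $\Sigma$ in codimension two,
$\pi$ is finite, $N$ is smooth of dimension $n$, and the sequence above
is a sequence of local systems on the discriminant. Adding the
contributions of the smooth and the singular fibers, we obtain
\begin{equation}\label{class}
[K]\,=\,2[\QQ]-2[\epsilon]+[\epsilon\otimes\pi_*\QQ]
\end{equation}
in the Grothendieck group of constructible sheaves on the part of
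$\cU-\Sigma$ where $C\neq0$.

\subsection{The composition factors}
The perverse sheaf $F$ has finite length, and we sort its simple
factors by their supports.

By section \ref{away}, the factors with support $B$ are two copies of
$\IC(B,\epsilon)$. As $O$ is smooth and $\epsilon$ has monodromy $-1$
around it, this complex is the extension by zero of $\epsilon[n]$.

For a prime divisor $Z$, write the direct sum of the factors with
support $Z$ as $\IC(Z,V_Z)$, where $V_Z$ is a local system on a dense
open subset of $Z$. Put $\iota_Z:=(-1)^{n-1}\chi(\IC(Z,V_Z))$. At the
general point of $Z$ this function is the rank of $V_Z$.

Let $R$ be the direct sum of the remaining factors. It is a perverse
sheaf supported in codimension at least two, and we put
$\gamma:=(-1)^n\chi(R)$. Now (\ref{eF}) becomes
\begin{equation}\label{edec}
e\,=\,2\cdot\one_O+\sum_Z\iota_Z-\gamma .
\end{equation}
Comparing with (\ref{gen}), we find
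\begin{equation}\label{rank}
\operatorname{rank}V_Z=k_Z\quad(Z\not\subset O),\qquad\quad
\operatorname{rank}V_Z=k_Z-2\quad(Z\subset O).
\end{equation}
In particular $k_Z\geq2$ for every component $Z$ of $O$. Its
multiplicity in $\Gamma$ is $2k_Z$, which proves (i).

Next we identify $V_Z$ for $Z\not\subset O$. Near the general point of
$Z$, the complex $\Psi(\pi_*\QQ)[n-1]$ is perverse with support in $Z$,
because $\pi$ is finite and $N$ is smooth. So on a dense open subset
$Z^\circ\subset Z$, the complex $\Psi(\pi_*\QQ)$ is a local system $\Pi$
in degree zero. Its stalk is the space of functions on the finite set
of connected components of a Milnor fiber of $N$. Hence the monodromy
of $\Pi$ is by \emph{permutation} matrices.

Shrink $Z^\circ$ so that it avoids $O$, the closure of $\Sigma$ and the
supports of $R$ and of the other $\IC(Z',V_{Z'})$. Applying $\Psi$ to
(\ref{class}) gives
$[\Psi K]=2[\QQ]-2[\epsilon]+[\epsilon\otimes\Pi]$ on $Z^\circ$. The
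composition series of $F$ gives $[\Psi K]=2[\QQ]-2[\epsilon]+[V_Z]$
there. Therefore
\begin{equation}\label{perm}
[V_Z]\,=\,[\epsilon\otimes\Pi]
\end{equation}
in the Grothendieck group of local systems on $Z^\circ$. Thus every
loop in $Z^\circ$ has the same characteristic polynomial on the two
sides.

\subsection{Verifying the inequality}\label{verif}
Write $\beta=4\cdot\one_O+\sum_Z\beta_Z$. Here
$\beta_Z=2(k_Z-2)\one_Z$ if $Z\subset O$. Otherwise $\beta_Z$ is $k_Z$
times the number of points in the fiber of the normalization of
$\rho^{-1}(Z)$. By (\ref{edec}),
\begin{equation}\label{ddec}
\delta\,=\,\sum_Z(\beta_Z-2\iota_Z)+2\gamma .
\end{equation}
By (\ref{rank}), this vanishes outside a subset of codimension two.

Let $w$ be a general point of an irreducible $W$ of codimension two.
The only factors of $R$ whose support contains $w$ have support $W$.
Their stalks at $w$ lie in degree $2-n$, so $\gamma(w)\geq0$.

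The complex $\IC(Z,V_Z)$ is the direct image of $\IC(\tilde Z,V_Z)$.
Along a smooth divisor in a smooth variety, the stalk of an
intersection complex is the space of invariants of the local monodromy.
So $\iota_Z(w)$ is the sum, over the points of $\tilde Z$ above $w$, of
the dimensions of these spaces of invariants. If $Z\subset O$, then $Z$
is smooth and (\ref{rank}) gives $2\iota_Z(w)\leq\beta_Z(w)$.

Let $Z\not\subset O$ and $k=k_Z$. An even branch has two preimages in
the normalization of $\rho^{-1}(Z)$. It contributes $2k$ to
$\beta_Z(w)$ and at most $k$ to $\iota_Z(w)$.

An odd branch has one preimage, so it contributes $k$ to $\beta_Z(w)$.
Around it $\epsilon$ has monodromy $-1$. By (\ref{perm}), the dimension
of the invariants in $V_Z$ is at most the multiplicity of the
eigenvalue $-1$ of a permutation matrix of size $k$. This multiplicity
is the number of cycles of even length, so it is at most
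$\lfloor k/2\rfloor$. The branch therefore contributes at least
$k-2\lfloor k/2\rfloor$ to $\beta_Z(w)-2\iota_Z(w)$.

Summing in (\ref{ddec}) gives $\delta(w)\geq o(W)$. This completes the
proof of Theorem \ref{ineq}. \qed

\subsection{Invariant branes}\label{inv}
Let $D\not\subset O$ be a smooth component of $\Gamma$ with
$\sigma D=D$, and let $Z=\rho(D)$. The fixed locus of $\sigma$ on $D$
is smooth, and it is the divisor $D\cap O$. So $Z=D/\sigma$ is smooth,
and $D\rightarrow Z$ is a double cover branched along the smooth
divisor $Z\cap O$. Thus $Z$ has exactly one branch along each component
of $Z\cap O$, and this branch is odd. The multiplicity of $D$ in
$\Gamma$ is $k_Z$.

\smallskip
For smooth branes, the argument of section \ref{verif} extends to all
codimensions. We write $\Eu_W$ for the local Euler obstruction of $W$.
It is supported on $W$ and equals $1$ at its smooth points.

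\subsection{Theorem}\label{micro}
{\it Assume that all components of $\Gamma$ are smooth. Then
$$
\delta\,=\,\sum_W(-1)^{\codim W}\,n_W\Eu_W\qquad\mbox{with all }n_W\geq0,
$$
where $W$ runs over irreducible subvarieties of codimension at least
two. In particular, the tadpole relation holds if and only if
$\delta=0$.}

\begin{proof}
Call a constructible function on a smooth $n$-dimensional variety
\emph{positive} if it is a sum of functions $(-1)^{\codim W}\Eu_W$,
with $W$ of any codimension. Up to the sign $(-1)^n$, this means that
its characteristic cycle is effective. We use two known facts. If $G$
is perverse, then $(-1)^n\chi(G)$ is positive \cite[Ch.~IX, X]{KS}.
Push-forward along a finite morphism preserves the effectivity of
characteristic cycles \cite{AMSS}, so $\rho_*$ preserves positivity.

The first fact shows that $\gamma$ is positive. It also shows the
following. Let $V$ be a local system of rank $k$ on a dense open subset
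of a smooth prime divisor $D$, and let
$\iota_D=(-1)^{n-1}\chi(\IC(D,V))$. Then $-\iota_D$ is positive, and
its term with $W=D$ is $-k\one_D$. Hence $k\one_D-\iota_D$ is positive.

We apply this to each term of (\ref{ddec}).
\begin{itemize}
\item If $Z\subset O$, then
$\beta_Z-2\iota_Z=2((k_Z-2)\one_Z-\iota_Z)$, which is positive by
(\ref{rank}).
\item If $Z=\rho(D)$ with $\sigma D\neq D$, then $D$ is the
normalization of $Z$. Taking $V=V_Z$, we get
$\beta_Z-2\iota_Z=2\rho_*(k_Z\one_D-\iota_D)$, which is positive.
\item If $Z=\rho(D)$ is as in section \ref{inv}, then
$$
\beta_Z-2\iota_Z\,=\,2(k_Z\one_Z-\iota_Z)-k_Z\one_{Z\cap O}.
$$
Let $W$ be a component of $Z\cap O$. It is smooth, so $\Eu_W=\one_W$.
The coefficient of $\Eu_W$ in $k_Z\one_Z-\iota_Z$ is the value of this
function at the general point of $W$. By section \ref{verif} it is at
least $k_Z/2$. So the difference is again positive.
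\end{itemize}
Thus $\delta$ is positive, and by Theorem \ref{ineq} only subvarieties
of codimension at least two occur.

If $\delta\neq0$, the part of $c_*(\delta)$ of highest dimension is, up
to sign, the class of a non-zero effective cycle. This class is not
zero, since $B$ is projective.
\end{proof}

\subsection{Fourfolds}
For $n=3$ and smooth branes, Theorem \ref{micro} gives
$$
2\chi(Y_C)-\sum m_i\,\chi(D_i)\,=\,\sum_{{\rm points}\ b}n_b\;-\;
\sum_{{\rm curves}\ W}n_W\int_W\Eu_W\,d\chi .
$$
A smooth curve of genus $g$ contributes $n_W(2g-2)$. If (\ref{tad})
holds in codimension two, no curves occur. The F-theory charge is then
at least the type IIB charge, with equality exactly when the whole
relation holds.

\section{Tadpole cancellation}\label{canc}

We now combine the two previous sections. In \cite{BHT,CDE} it was
found that a D7 brane has a double intersection with the orientifold.
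The tadpole relation imposes a stronger condition, one brane at a time:
a smooth invariant brane which crosses $O$ must itself have even
multiplicity.

\subsection{Theorem}\label{main}
{\it Let $B$ be a Fano manifold of dimension $n\geq3$, let
$\cL=\omega_B^{-1}$, and let $\Gamma\in|\rho^*\cL^{12}|$ be a divisor
whose components are smooth. The following are equivalent.
\begin{itemize}
\item[(1)] $\Gamma$ is the brane divisor of a weak coupling limit which
satisfies the tadpole relation.
\item[(2)] $\Gamma$ is the brane divisor of a weak coupling limit which
satisfies the codimension two part of the tadpole relation.
\item[(3)] $\Gamma=4O+E+\sigma E$ for an effective divisor $E$.
\end{itemize}
The implication $(2)\Rightarrow(3)$ holds for every $B$ of dimension at
least two and every ample $\cL$.}

\begin{proof}
Clearly (1) implies (2). Assume (2), with $\cL$ ample. The effective
cycle of Theorem \ref{ineq} is homologous to zero, so it is zero, and
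$o(W)=0$ for all $W$. Every component of $\Gamma$ meets the ample
divisor $O$. By section \ref{inv}, each invariant component other than
$O$ has even multiplicity. The multiplicity of $O$ is even, and it is
at least $4$ by Theorem \ref{ineq}. The other components come in pairs
$D,\sigma D$ with equal multiplicities, because $\Gamma$ is a
pull-back. This gives (3).

For $(3)\Rightarrow(1)$ we first check that $\rho^*$ is an isomorphism
from $\Pic B$ to $\Pic X$. Since $B$ is Fano, $\Pic B=H^2(B,\ZZ)$ is
torsion free and
$H^1(X,\cO_X)=H^1(B,\cO_B)\oplus H^1(B,\omega_B)=0$. So $\Pic X$ embeds
in $H^2(X,\ZZ)$. By the Lefschetz hyperplane theorem, the restriction
maps from $H^2(X,\ZZ)$ and $H^2(B,\ZZ)$ to $H^2(O,\ZZ)$ are injective,
and the second has a torsion free cokernel. In particular $\rho^*$ is
injective.

Let $D$ be a divisor on $X$. Then $[D]=[\sigma D]$, as both classes
have the same restriction to $O$. Hence $2[D]=\rho^*\rho_*[D]$. It
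follows that $[D]_{|O}$ is the restriction of a class on $B$, and $[D]$
is the pull-back of that class.

Now write $E=E_1+\ldots+E_r$ with $E_i$ prime, allowing repetitions.
The $E_i$ are smooth, and $E_i\in|\rho^*\cM_i|$ for some $\cM_i$. From
$\Gamma\in|\rho^*\cL^{12}|$ we get
$(\cM_1\otimes\cdots\otimes\cM_r)^2\cong\cL^8$. As $\Pic B$ is torsion
free, $\cM_1\otimes\cdots\otimes\cM_r\cong\cL^4$. Theorem \ref{exist}
now gives (1).
\end{proof}

\subsection{The five partitions}\label{five}
Let $\cL$ be ample and $n\geq2$. As in \cite{AE2,CCG}, suppose that the
components of $\Gamma$ are smooth with classes $a_i\rho^*L$, where the
$a_i$ are positive integers. Listing each component as often as its
multiplicity, we get a partition of $12$.

If the tadpole relation holds, then $\Gamma=4O+E+\sigma E$ by Theorem
\ref{main}. The partition therefore consists of four ones and two
copies of a partition of $4$. Conversely, suppose that $\cL$ is also
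globally generated. By Bertini's theorem each $|\rho^*\cL^a|$ has a
smooth irreducible member, so Theorem \ref{exist} realizes every
partition of $4$.

A smooth divisor $D$ of class $a\rho^*L$ has (cf.\ \cite{AE2,CCG})
$$
\rho_*c(D)\,=\,\frac{2aL(1+L)}{(1+aL)(1+2L)}\,c(B).
$$
This gives the following complete list. The last column is the Euler
characteristic for Calabi-Yau fourfolds, with $c_i=c_i(B)$.
{\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{|c|c|c|c|}\hline
E&\Gamma&\phi_*c(Y)/c(B)&\chi(Y)\\ \hline
(4)&(1^4,4,4)&12L/(1+4L)&12c_1c_2+144c_1^3\\ \hline
(3,1)&(1^6,3,3)&12L/(1+3L)&12c_1c_2+72c_1^3\\ \hline
(2,2)&(1^4,2^4)&(12L+16L^2)/(1+2L)^2&12c_1c_2+48c_1^3\\ \hline
(2,1,1)&(1^8,2,2)&(12L+20L^2)/(1+2L)^2&12c_1c_2+36c_1^3\\ \hline
(1,1,1,1)&(1^{12})&12L/(1+2L)&12c_1c_2+24c_1^3\\ \hline
\end{array}
$$}

The first two rows are the $E_7$ and $E_6$ cases of \cite{AE2}, and the
fourth is the $D_5$ case of \cite{EFY}. The fifth was found numerically
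in \cite{AE2}. Examples of the third and fifth types, with coincident
branes, are given in \cite{FW}. The new point is that no other row
exists, whatever the fibration, and that within each row every smooth
configuration of pairs is realized.

\subsection{Two configurations which are excluded}
By Theorem \ref{ineq}(i), at least four of the $a_i$ are equal to $1$
in any limit, whether or not the tadpole relation holds. So the
solution $(2,2,2,2,2,2)$ of \cite{CCG} has no geometric realization.
Moreover, the family introduced there has
$\phi_*c(Y)=12L(1+L)(1+2L)^{-2}c(B)$. For $n\geq3$ this class differs
from all five classes in the table. Hence no configuration as in
section \ref{five} satisfies the tadpole relation for that family.

Aluffi and Esole \cite{AE2} also considered a limit of smooth
Weierstrass models with $\Gamma=6O+D$, where $D$ is smooth and
invariant of class $6\rho^*L$. They noted that the relation fails for
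it. Theorem \ref{main} shows that it fails for every weak coupling
limit with this brane divisor.

\subsection{Remark}
The hypotheses of section \ref{def} exclude fibrations which are not
flat, and limits in which $h=0$ is singular or non-reduced. This
applies to those limits in \cite{FW} which are written with $h$ a
square. Also, the classification concerns the Chern class relation
(\ref{tad}). For threefolds $Y$ this is the same as the equality of
Euler characteristics. For fourfolds that equality alone is a weaker
condition, and we have not classified the limits which satisfy it while
(\ref{tad}) fails in codimension two.

\end{document}
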